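\documentclass[secnumarabic,amssymb,amsmath,aps,pre]{revtex4}
\begin{document}
\title{The Bodies That Obey the Curzon-Ahlborn Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
All pairs of finite bodies whose efficiency at maximum work is the Curzon-Ahlborn value, at all temperatures, are determined. In a reversible process their heat capacities are $(A+B_iT)^{-1/2}$, with a common $A$. At any one finite duration, with Newton's law at the contacts, only $A=0$ survives. Necessary and sufficient conditions are also found for the Curzon-Ahlborn value to be an upper or a lower bound. For two identical bodies worked reversibly, it is an upper bound exactly when the inverse square of the heat capacity is convex in the temperature. The same conditions turn the formulas for the work output and heat uptake into sharp bounds. No restriction is placed on the temperature difference.
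\end{abstract}
\maketitle

\section{The criterion for a square-root efficiency}

An engine is called endoreversible when it dissipates only in the contacts that join it to its reservoirs \cite{Rubin}. Curzon and Ahlborn \cite{CA}, whose forerunners are traced in \cite{Vaudrey}, assumed Newton's law at the contacts and fixed reservoir temperatures $T_1>T_2$. The greatest work obtainable in a given time, and the corresponding heat uptake and efficiency, are then
\begin{equation}
W=\Gamma\left(\sqrt{T_1}-\sqrt{T_2}\right)^2,\qquad
Q_1=\Gamma\sqrt{T_1}\left(\sqrt{T_1}-\sqrt{T_2}\right),\qquad
\eta_{CA}=1-\sqrt{\frac{T_2}{T_1}},
\label{eq:CA}
\end{equation}
where $\Gamma$ is a conductance multiplied by a time.

Lavenda \cite{Lav}, building on Cashwell and Everett \cite{CE}, arrived at the same formulas without any reference to time. Finite bodies yield the most work when they are brought reversibly to a common temperature. For two equal bodies of constant heat capacity $C$ this temperature is $\sqrt{T_1T_2}$, and (\ref{eq:CA}) follows with $\Gamma=C$. Leff had found the same efficiency in reversible Otto and Joule-Brayton cycles \cite{Leff,LL}. Lavenda concluded that reversible equilibration is the real content of (\ref{eq:CA}). His calculation, however, is tied to the perfect gas. Which other bodies obey (\ref{eq:CA}), and on which side of it do the rest fall?

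Partial answers are known. Gonzalez-Ayala, Arias-Hernandez and Angulo-Brown \cite{GA} treated the power laws $C\propto T^{\alpha}$ and matched them with heat transfer laws, $\alpha=-1/2$ being the counterpart of Newton's law. Johal and Rai \cite{JR} showed that similar bodies reproduce $\eta_{CA}$ through second order in the Carnot efficiency $\eta_C=1-T_2/T_1$. For one finite body and one infinite reservoir, Johal \cite{Johal} showed that the side is decided by comparing the mean temperature $\Delta E/\Delta S$ with the geometric mean. The optimal finite-time cycle for a finite source goes back to Ondrechen, Rubin and Band \cite{ORB}, and later work on finite reservoirs has used linear response or low dissipation \cite{IO,Ma,YMS}. For infinite reservoirs, the general conditions for $\eta_{CA}$ of Sheng and Tu \cite{ST} and Izumida \cite{Izumida} concern the second order in $\eta_C$.

Here we answer the question to all orders. The hot and cold bodies have arbitrary smooth, positive heat capacities $C_1(T)$ and $C_2(T)$ on an open interval $J$ of temperatures. If $G_i$ is the time integral of the conductance at contact $i$, the duration enters only through
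\[
\frac1G=\frac1{G_1}+\frac1{G_2}.
\]
The reversible problem is $G=\infty$. From now on $\Gamma$ stands for
\begin{equation}
\frac1\Gamma=\frac1G+\frac1{2C_1(T_1)}+\frac1{2C_2(T_2)},
\label{eq:Gamma}
\end{equation}
and to each body we attach the function
\begin{equation}
\kappa(T)=\frac14\left(w-T\frac{dw}{dT}\right),\qquad w=\frac1{C^2}.
\label{eq:kappa}
\end{equation}
We shall prove two statements about the process of maximum work.
\begin{quote}
(A) Fix one value of $G$, finite or infinite. The efficiency equals $\eta_{CA}$ for all $T_1>T_2$ in $J$ if and only if
\begin{equation}
C_i(T)=\left(A+B_iT\right)^{-1/2},\qquad i=1,2,
\label{eq:family}
\end{equation}
where the constant $A$ is the same for both bodies, and $A=0$ if $G$ is finite. All three formulas (\ref{eq:CA}) then hold.
\end{quote}
\begin{quote}
(B) Let the bodies be identical. For $G=\infty$, the inequality $\eta\le\eta_{CA}$ holds for all $T_1>T_2$ if and only if $1/C^2$ is convex in $T$. It holds for all $T_1>T_2$ and all $G$ if and only if $\kappa$ and $\kappa/T$ are both nonincreasing. In either case $W$ and $Q_1$ are at least their values in (\ref{eq:CA}). The same is true with $\eta\ge\eta_{CA}$, `concave', `nondecreasing' and `at most'.
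\end{quote}
Lavenda's result is the case $B_1=B_2=0$ of (\ref{eq:family}), and the exponent $-1/2$ of \cite{GA} is the case $A=0$. A third statement, given in Sec.~\ref{sec:bounds}, extends (B) to unlike bodies and to the whole trade-off between work and efficiency.

\section{Two finite bodies in a finite time}
\label{sec:opt}

We begin with the optimal process. Its main feature, a constant ratio of fluid to body temperature at each contact, is known \cite{SN,ORB}. We include a derivation because global optimality is needed for arbitrary heat capacities.

Body $i$ has temperature $T_{ib}(t)\in J$, initially $T_i$ and finally $T_{if}$. It passes heat to the working fluid at the rate
\[
q_i=g_i(t)\left(T_{ib}-T_{iw}\right),\qquad \int g_i\,dt=G_i,
\]
where the fluid temperature $T_{iw}(t)>0$ at the contact may be chosen freely. The prescribed conductances $g_i(t)\ge0$ may be switched on and off, so that both alternating and simultaneous contacts are covered. The fluid returns to its initial state. Hence $W=Q_1-Q_2$, where $Q_1$ is the heat taken from the hot body and $Q_2$ the heat given to the cold one, and
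\begin{equation}
\int\left(\frac{q_1}{T_{1w}}+\frac{q_2}{T_{2w}}\right)dt\le0,
\label{eq:Clausius}
\end{equation}
with equality for an endoreversible engine.

Let $a$ be the entropy lost by the hot body, and $b$ the entropy gained by the cold one. With $\xi_i=T_{iw}/T_{ib}$ we have
\[
\int g_1\xi_1\,dt=G_1-a,\qquad \int g_2\xi_2\,dt=G_2+b,\qquad
\int\frac{q_i}{T_{iw}}\,dt=\int\frac{g_i}{\xi_i}\,dt-G_i.
\]
The Cauchy-Schwarz inequality, $\int g_i\xi_i^{-1}dt\int g_i\xi_i\,dt\ge G_i^2$, turns (\ref{eq:Clausius}) into
\begin{equation}
\frac{a}{1-a/G_1}\le\frac{b}{1+b/G_2},
\label{eq:ab}
\end{equation}
with positive denominators. In particular $b\ge a$. If $a>0$, then (\ref{eq:ab}) says that $a<G$ and $b\ge a/(1-a/G)$. Equality is attained by an endoreversible engine with the constant ratios $\xi_1=1-a/G_1$ and $\xi_2=1+b/G_2$. For $G=\infty$ the only constraint is $b\ge a$.

We maximize $Q_1-\rho Q_2$ for a given $\rho$ with $1\le\rho<T_1/T_2$. Maximum work is the case $\rho=1$. Since the heat capacities are positive, $Q_1(a)$ is strictly concave and $Q_2(b)$ is increasing and convex, with slopes $T_{1f}$ and $T_{2f}$. If $a\le0$, then
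\[
Q_1-\rho Q_2\le T_1a-\rho T_2b\le(T_1-\rho T_2)a\le0.
\]
If $a>0$, the best choice of $b$ is $a/(1-a/G)$, which is convex in $a$ and has derivative $b^2/a^2\ge1$. The quantity to be maximized is then strictly concave in $a$, with derivative $T_{1f}-\rho T_{2f}b^2/a^2$. This is positive at $a=0$. It vanishes before $a$ reaches $G$, and no later than the point where the two final temperatures meet. The maximum is therefore attained at a unique pair $b\ge a>0$, which is characterized by
\begin{equation}
\frac1a-\frac1b=\frac1G,\qquad T_{1f}\,a^2=\rho\,T_{2f}\,b^2.
\label{eq:opt}
\end{equation}

We call this family of processes the \emph{optimal branch}. Each of them rejects the least heat compatible with its uptake. As $a$ grows from zero, $\rho=dQ_1/dQ_2$ falls from $T_1/T_2$ to $1$, while $Q_1$ and $W$ increase. For $G=\infty$ and $\rho=1$, (\ref{eq:opt}) is the equilibration to a common temperature used in \cite{Lav}.

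\section{Mean temperatures and the geometric mean}
\label{sec:means}

Let a body change its entropy by an amount $\ell>0$ between the temperatures $T$ and $T_f$, exchanging the heat $Q>0$. Following \cite{Johal}, we compare its mean temperature $Q/\ell$ with the geometric mean, and write
\[
Q=\ell\sqrt{TT_f}\;\Phi.
\]
On the optimal branch, (\ref{eq:opt}) gives
\begin{equation}
1-\eta=\frac{Q_2}{Q_1}=\sqrt{\frac{T_2}{\rho T_1}}\;\frac{\Phi_2}{\Phi_1}.
\label{eq:master}
\end{equation}
At maximum work, $\eta-\eta_{CA}$ therefore has the sign of $\Phi_1-\Phi_2$.

To find this sign, regard $y=T^{-1/2}$ as a function of the entropy $S$. Since $d/dS=(T/C)\,d/dT$,
\[
\frac{dy}{dS}=-\frac{y}{2C},\qquad
\frac{d^2y}{dS^2}=\left(\frac1{4C^2}+\frac{T}{2C^3}\frac{dC}{dT}\right)y=\kappa y.
\]
Thus $-2\kappa$ is the Schwarzian derivative of the energy with respect to the entropy. The connection between this derivative and linear equations of second order is classical \cite{OT}, as is the Sturm comparison that follows.

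Map the entropy interval linearly onto $0\le x\le1$. Then $y''=Vy$ with $V=\ell^2\kappa$, where primes denote derivatives in $x$, and $Q=\ell\int_0^1y^{-2}dx$. The functions
\[
f(x)=y(0)\,y(x)\int_0^x y^{-2},\qquad h(x)=y(1)\,y(x)\int_x^1y^{-2}
\]
solve the same equation as $y$. They are positive for $0<x<1$, and
\[
f(0)=h(1)=0,\qquad f'(0)=-h'(1)=1,\qquad f(1)=h(0)=\Phi.
\]
Do this for both bodies, with $V_1=a^2\kappa_1$ and $V_2=b^2\kappa_2$. Integrating $(f_1'h_2-f_1h_2')'=(V_1-V_2)f_1h_2$ gives
\begin{equation}
\Phi_1-\Phi_2=\int_0^1\left(V_1-V_2\right)f_1h_2\,dx.
\label{eq:Sturm}
\end{equation}
This identity supplies all the sufficient conditions.

The necessary conditions come from short intervals. Iterate $f(x)=x+\int_0^x(x-x')V(x')f(x')\,dx'$ and expand $\kappa$ about the midpoint of the entropy interval. Odd powers of $\ell$ are absent because $\Phi$ is unchanged when the interval is reversed. Since $\int_0^1x(1-x)\,dx=1/6$ and $\int_0^1x(1-x)(x-\frac12)^2dx=1/120$, we obtain
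\begin{equation}
\Phi=1+\frac Z6+\frac{Z^2}{120}+O(\ell^6),\qquad
Z=\ell^2\kappa+\frac{\ell^4}{40}\frac{d^2\kappa}{dS^2},
\label{eq:Z}
\end{equation}
where $Z$ is evaluated at the midpoint.

In what follows a dot denotes the derivative with respect to $\ln T$, and $p_i=1/C_i$. Along body $i$ we then have $d/dS=p_i\,d/d\ln T$. We label the processes of maximum work by their final states. For finite $G$, put $\ln T_{1f}=\lambda+\delta/2$ and $\ln T_{2f}=\lambda-\delta/2$. Then (\ref{eq:opt}) with $\rho=1$ is equivalent to
\begin{equation}
a=G\left(1-e^{-\delta/2}\right),\qquad b=G\left(e^{\delta/2}-1\right).
\label{eq:delta}
\end{equation}
Any $e^\lambda\in J$ and any small $\delta>0$ determine, through $a$ and $b$, initial temperatures in $J$ for which this is the process of maximum work. To first order in $\delta$, the two midpoints lie at $\ln T=\lambda+(\frac12+\frac14Gp_1)\delta$ and $\ln T=\lambda-(\frac12+\frac14Gp_2)\delta$. Hence, with all functions evaluated at $T=e^\lambda$,
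\begin{equation}
\Phi_1-\Phi_2=
\begin{cases}
\frac1{24}G^2\delta^2\left(\kappa_1-\kappa_2\right)+O(\delta^3)&\text{in general},\\[4pt]
\frac1{24}G^2\delta^3\left\{\left[1+\frac14G(p_1+p_2)\right]\dot\kappa-\kappa\right\}+O(\delta^4)&\text{if }\kappa_1\equiv\kappa_2\equiv\kappa.
\end{cases}
\label{eq:local}
\end{equation}
For $G=\infty$ we have $a=b$ and a common final temperature $e^\lambda$, so that
\begin{equation}
\Phi_1-\Phi_2=
\begin{cases}
\frac16a^2\left(\kappa_1-\kappa_2\right)+O(a^3)&\text{in general},\\[4pt]
\frac1{12}a^3(p_1+p_2)\,\dot\kappa+O(a^4)&\text{if }\kappa_1\equiv\kappa_2\equiv\kappa.
\end{cases}
\label{eq:local-rev}
\end{equation}

\section{Bounds on efficiency, work output and heat uptake}
\label{sec:bounds}

For reservoirs of fixed temperature $\Phi_1=\Phi_2=1$, and (\ref{eq:master}) becomes $(1-\eta)^2=T_2/(\rho T_1)$. This is the Curzon-Ahlborn law for the whole optimal branch. We now establish exactly when it bounds a pair of finite bodies.
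\begin{quote}
(C) The inequality $(1-\eta)^2\ge T_2/(\rho T_1)$ holds on the whole optimal branch, for all initial temperatures and all $G$, if and only if
\begin{equation}
\kappa_1(T)\le\kappa_2(\tilde T)\quad\text{and}\quad
\frac{\kappa_1(T)}{T}\le\frac{\kappa_2(\tilde T)}{\tilde T}
\qquad\text{whenever }T>\tilde T.
\label{eq:cond}
\end{equation}
For $G=\infty$ alone, the first condition is necessary and sufficient. When the inequality holds on the branch, so does
\begin{equation}
Q_1\ge\Gamma\left(T_1-\frac{T_2}{1-\eta}\right),
\label{eq:curve}
\end{equation}
and at maximum work $\eta\le\eta_{CA}$, while $W$ and $Q_1$ are at least their values in (\ref{eq:CA}). The statement remains true when the inequalities for $\eta$, $\kappa_i$, $W$ and $Q_1$ are all reversed.
\end{quote}

Suppose first that (\ref{eq:cond}) holds; by continuity it also holds for $T=\tilde T$. Put $r=b^2/a^2$. Let $T$ be any temperature visited by the hot body, and $\tilde T$ any visited by the cold one. By (\ref{eq:opt}),
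\[
1\le r\le\rho r=\frac{T_{1f}}{T_{2f}}\le\frac T{\tilde T}.
\]
The expression $\kappa_1(T)-r\kappa_2(\tilde T)$ is linear in $r$, and by (\ref{eq:cond}) it is nonpositive at both ends of the range $1\le r\le T/\tilde T$. Hence $V_1\le V_2$ everywhere. By (\ref{eq:Sturm}), $\Phi_1\le\Phi_2$, and (\ref{eq:master}) gives the inequality. For $G=\infty$ we have $r=1$, and only the first condition is used.

Conversely, fix $T_1>T_2$ and $1<r<T_1/T_2$. Take $a$ small, $b=\sqrt r\,a$ and $1/G=1/a-1/b$. This process satisfies (\ref{eq:opt}) with $\rho$ close to $T_1/(rT_2)$, so it lies on an optimal branch. By (\ref{eq:Z}),
\[
\Phi_1-\Phi_2=\tfrac16a^2\left[\kappa_1(T_1)-r\kappa_2(T_2)\right]+O(a^3).
\]
The inequality therefore requires $\kappa_1(T_1)\le r\kappa_2(T_2)$. Letting $r$ tend to either end of its range gives (\ref{eq:cond}). For $G=\infty$ the same argument applies with $r=1$.

To pass from the efficiency to the work and heat, consider
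\[
R=\frac{T_1}{Q_1}-\frac{T_2}{Q_2}=\frac1{Q_1}\left(T_1-\frac{T_2}{1-\eta}\right).
\]
Along the branch $dQ_2/dQ_1=1/\rho$, and (\ref{eq:master}) gives
\[
\frac{dR}{dQ_1}=\frac{T_1}{Q_1^2}\left(\frac{\Phi_1^2}{\Phi_2^2}-1\right).
\]
At the start of the branch,
\[
\frac{T_1}{Q_1}=\frac1a+\frac1{2C_1(T_1)}+O(a),\qquad
\frac{T_2}{Q_2}=\frac1b-\frac1{2C_2(T_2)}+O(b),
\]
so that $R\to1/\Gamma$. If $\Phi_1\le\Phi_2$ throughout, then $R\le1/\Gamma$, which is (\ref{eq:curve}). The efficiency starts at $\eta_C$ and ends at or below $\eta_{CA}$, so it equals $\eta_{CA}$ somewhere on the branch. At that point (\ref{eq:curve}) shows that $Q_1$ and $W=\eta Q_1$ are at least their values in (\ref{eq:CA}). Both can only increase on the way to maximum work.

The criterion for the reversed inequality is proved in the same way, and then $R\ge1/\Gamma$. At maximum work $\eta\ge\eta_{CA}$, whence $Q_1\le\Gamma(T_1-\sqrt{T_1T_2})$. Moreover,
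\[
W\le\Gamma\left(T_1+T_2-(1-\eta)T_1-\frac{T_2}{1-\eta}\right)\le\Gamma\left(\sqrt{T_1}-\sqrt{T_2}\right)^2
\]
by the arithmetic-geometric mean inequality. This establishes (C).

For identical bodies, (\ref{eq:cond}) says that $\kappa$ and $\kappa/T$ are nonincreasing. By (\ref{eq:kappa}),
\[
\frac{d\kappa}{dT}=-\frac T4\frac{d^2w}{dT^2},
\]
so the first of these conditions is the convexity of $1/C^2$. Sufficiency in (B) is thus contained in (C). Necessity must be shown from the process of maximum work alone. For $G=\infty$, the inequality $\eta\le\eta_{CA}$ and (\ref{eq:local-rev}) give $\dot\kappa\le0$. If it holds for every finite $G$, then (\ref{eq:local}) gives
\[
\left(1+\frac{G}{2C}\right)\dot\kappa\le\kappa\qquad\text{for all }G>0.
\]
The limit $G\to\infty$ yields $\dot\kappa\le0$. The limit $G\to0$ yields $\dot\kappa\le\kappa$, which says that $\kappa/T$ is nonincreasing. The reversed case is identical. This establishes (B).

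\section{The bodies for which the formulas are exact}

By (\ref{eq:kappa}), a body has constant $\kappa=A/4$ precisely when $w=A+BT$. If both bodies have the same constant $\kappa$, and either $G=\infty$ or $\kappa=0$, then (C) applies in both directions. All of (\ref{eq:CA}) follows, which is the sufficiency in (A). It also shows that the bounds in (B) and (C) are attained at every $G$.

Suppose now that $\eta=\eta_{CA}$ at maximum work for all $T_1>T_2$, at one fixed $G$. By (\ref{eq:local}) or (\ref{eq:local-rev}), $\kappa_1\equiv\kappa_2\equiv\kappa$. If $G=\infty$, then (\ref{eq:local-rev}) gives $\dot\kappa=0$, and we are done.

Let $G$ be finite, and choose the unit of entropy so that $G=4$. Then (\ref{eq:local}) gives
\begin{equation}
\dot\kappa=v\kappa,\qquad v=\frac1{1+p_1+p_2}\in(0,1).
\label{eq:ode}
\end{equation}
Hence $\kappa$ vanishes either everywhere or nowhere. We assume that it vanishes nowhere, and derive a contradiction from the next two orders in $\delta$.

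Introduce
\[
\zeta=-\frac{2\kappa}{p_1p_2}\ne0,\qquad z=\frac12+\zeta,\qquad \Delta=p_1-p_2.
\]
Definition (\ref{eq:kappa}) reads $4\kappa=p_i^2-2p_i\dot p_i$, that is, $\dot p_1=\frac12p_1+\zeta p_2$ and $\dot p_2=\frac12p_2+\zeta p_1$. Together with (\ref{eq:ode}) this gives
\begin{equation}
\dot v=-v(1-v)z,\qquad \dot\Delta=(1-z)\Delta,\qquad
\frac{\dot\zeta}{\zeta}=v-2z-\frac{\zeta\Delta^2}{p_1p_2}.
\label{eq:flow}
\end{equation}
In particular, $\Delta$ too vanishes either everywhere or nowhere.

Since $\Phi_1=\Phi_2$, (\ref{eq:Z}) gives $Z_1-Z_2=O(\delta^6)$. Both $Z_i$ are of exact order $\delta^2$, so $\ln|Z_1|-\ln|Z_2|=O(\delta^4)$. Put $\varphi=\ln|\kappa|$, so that $\dot\varphi=v$. Its first two entropy derivatives along body $i$ are
\[
u_i=p_iv,\qquad \chi_i=p_i\dot u_i,
\]
and $\kappa^{-1}d^2\kappa/dS^2=\chi_i+u_i^2$. The midpoint of the hot interval lies an entropy $a/2$ above the final state. Expanding about that state gives $\ln|Z_1|=2\ln a+H_1(\delta)+O(\delta^4)$, where
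\[
H_i(\delta)=\left[\varphi+\frac a2u_i+\frac{a^2}{40}\left(6\chi_i+u_i^2\right)+\frac{a^3}{240}\,p_i\left(8\dot\chi_i+6u_i\dot u_i\right)\right]_{\ln T=\lambda+\delta/2}
\]
and $a=2\delta-\frac12\delta^2+\frac1{12}\delta^3+O(\delta^4)$. By (\ref{eq:delta}), reversing the sign of $\delta$ turns $a$ into $-b$. Hence $\ln|Z_2|=2\ln b+H_2(-\delta)+O(\delta^4)$. Since $2\ln(b/a)=\delta$, we conclude that
\begin{equation}
H_1(\delta)-H_2(-\delta)=\delta+O(\delta^4).
\label{eq:H}
\end{equation}
With the index $i$ omitted, the coefficients of $\delta^2$ and $\delta^3$ in $H_i$ are
\begin{align}
h_2&=\frac{\dot v}8+\frac{\dot u}2-\frac u4+\frac{6\chi+u^2}{10},\label{eq:h2}\\
h_3&=\frac{\ddot v}{48}+\frac{\ddot u}8-\frac{\dot u}8+\frac u{24}
+\frac{6\dot\chi+2u\dot u-6\chi-u^2}{20}+\frac{p\left(8\dot\chi+6u\dot u\right)}{30}.\label{eq:h3}
\end{align}

Consider first unlike bodies, $\Delta\ne0$. By (\ref{eq:H}), $h_2$ must be the same for both. From (\ref{eq:flow}) and $\chi_i=u_i\dot u_i/v$ we find
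\begin{align*}
u_1-u_2&=\Delta v, & \dot u_1-\dot u_2&=\Delta v\left[1-(2-v)z\right],\\
u_1^2-u_2^2&=\Delta v(1-v), & \chi_1-\chi_2&=\tfrac12\Delta(1-v)\left[1-2(1-v)z\right].
\end{align*}
Substitution in (\ref{eq:h2}) gives $6+v-2v^2=(12-4v+2v^2)z$, or
\[
\zeta=\frac{3v(1-v)}{2\left[5+(1-v)^2\right]}>0.
\]
Differentiating this identity with the help of the first of (\ref{eq:flow}), we get
\[
\frac{\dot\zeta}\zeta=-z\left[1-2v+\frac{2v(1-v)^2}{5+(1-v)^2}\right]>-z(1-v).
\]
The last of (\ref{eq:flow}), on the other hand, gives $\dot\zeta/\zeta<v-2z$. Together they require $z(1+v)<v$. This is impossible, because $z>1/2$ and $v<1$.

There remain identical bodies, $\Delta\equiv0$, for which (\ref{eq:H}) requires $h_3=0$. Now $u=(1-v)/2$ and $p=u/v$, and (\ref{eq:flow}) gives
\begin{gather*}
\dot z=\left(z-\tfrac12\right)(v-2z),\qquad \dot u=uvz,\qquad \chi=u^2z,\qquad \ddot v=-2\ddot u,\\
\ddot u=uv\left[(2v-3)z^2+(v+1)z-\tfrac12v\right],\qquad
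\dot\chi=u^2\left[(2v-2)z^2+(v+1)z-\tfrac12v\right].
\end{gather*}
Substituting in (\ref{eq:h3}),
\begin{align*}
\frac{120\,v}{u}\,h_3
&=10v^2\left[(2v-3)z^2+(v+1)z-\tfrac12v\right]\\
&\quad+(1-v)(8+10v)\left[(2v-2)z^2+(v+1)z-\tfrac12v\right]\\
&\quad-15v^2z-12v(1-v)z+5v-3v(1-v)\\
&=(1-2z)\left[(8-6v+3v^2)z-2v(1-v)\right].
\end{align*}
The first factor is $-2\zeta\ne0$. Therefore
\[
z=\frac{2v(1-v)}{5+3(1-v)^2},
\]
which implies $0<z\le1/10$ and $v\ge5z/2$. The equation for $\dot z$ then gives
\[
\dot z=-\left(\tfrac12-z\right)(v-2z)\le-\frac z5.
\]
But differentiating the formula for $z$ gives
\[
\dot z=-z^2\left[1-2v+\frac{6v(1-v)^2}{5+3(1-v)^2}\right]\ge-z^2\ge-\frac z{10},
\]
which is again a contradiction.

Consequently $\kappa\equiv0$ at any finite $G$, and this establishes (A).

\section{Comparison of engines}

The perfect gas has $\Phi=\sinh(\ell/2C)/(\ell/2C)$, which increases with $\ell/C$. Thus $\eta>\eta_{CA}$ at maximum work exactly when $b/a<\nu$, where $\nu=C_2/C_1$. By (\ref{eq:delta}), $b/a=e^{\delta/2}$ and
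\[
\ln\frac{T_1}{T_2}=\delta+G\left(\frac{1-e^{-\delta/2}}{C_1}+\frac{e^{\delta/2}-1}{C_2}\right).
\]
The ratio $b/a$ therefore falls monotonically from $\sqrt{T_1/T_2}$ to $1$ as $G$ grows from zero to infinity. For the two equal bodies of \cite{Lav}, $\eta<\eta_{CA}$ at every finite duration, and equality is approached only in the two limits. If $1<\nu<\sqrt{T_1/T_2}$, the efficiency crosses $\eta_{CA}$ once, from below, at
\[
G=\frac{C_2}{2(\nu-1)}\ln\frac{T_1}{\nu^2T_2}.
\]

For a general material put $\alpha(T)=\dot C/C$. Then
\[
\kappa=\frac{1+2\alpha}{4C^2},\qquad \dot\kappa=\frac{\dot\alpha-\alpha(1+2\alpha)}{2C^2}.
\]
Suppose that
\begin{equation}
\alpha\ge0,\qquad\dot\alpha\le\alpha(1+2\alpha),
\label{eq:regular}
\end{equation}
so that $\kappa$ is positive and nonincreasing. If both bodies are made of this material, and the hot one is at least as massive as the cold one, then (\ref{eq:cond}) holds. For finite $G$ we have $b>a$, hence $V_1<V_2$, and $\eta$ is strictly less than $\eta_{CA}$.

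Condition (\ref{eq:regular}) covers the perfect gas and blackbody radiation. It covers a cold metal, $C=\gamma T+\beta T^3$ with $\beta,\gamma>0$, for which $\alpha\ge1$ and $\dot\alpha=(\alpha-1)(3-\alpha)\le1$. It also covers Einstein and Debye solids at all temperatures. A mode of frequency $\omega$ contributes $c(x)=x^2/[4\sinh^2(x/2)]$, with $x=\omega/T$ in suitable units, and
\[
\frac{d\ln c}{d\ln x}=2-x\coth\frac x2
\]
is negative and decreasing. An Einstein solid therefore has $\alpha\ge0$ and $\dot\alpha\le0$. A Debye solid in $n$ dimensions has
\[
C\propto\int_{-\infty}^{\ln\omega_D}c\left(e^{\mu-\ln T}\right)e^{n\mu}\,d\mu.
\]
This increases with $T$, and the integrand, cutoff included, is logarithmically concave in the pair $(\mu,\ln T)$. By Pr\'ekopa's theorem \cite{Prekopa}, integrating a logarithmically concave function over one variable leaves it logarithmically concave in the other. Hence $\dot\alpha\le0$ here as well.

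The opposite behavior also occurs. Identical bodies of the form (\ref{eq:family}) with $A<0$ have $\eta=\eta_{CA}$ when worked reversibly, but $\eta>\eta_{CA}$ at every finite $G$, since then $V_1>V_2$. Identical power laws, worked reversibly, exceed $\eta_{CA}$ exactly when $-1/2<\alpha<0$.

For identical bodies worked reversibly near equilibrium, $a\simeq C\eta_C/2$, and (\ref{eq:master}) and (\ref{eq:local-rev}) give
\[
\eta=\eta_{CA}-\frac{T^2}{192\,w}\frac{d^2w}{dT^2}\,\eta_C^3+O(\eta_C^4).
\]
The material first appears at third order, in agreement with \cite{JR}. Statement (B) shows that if this one coefficient keeps its sign throughout $J$, it fixes the sign of $\eta-\eta_{CA}$ at any temperature difference. The difference need not be small. For $C\propto T^3$ and $T_2/T_1\to0$, the efficiency tends to $1-(2^{4/3}-1)^{-1}\simeq0.34$, whereas $\eta_{CA}$ tends to $1$.

Finally, consider a reversible Otto cycle between the extreme temperatures $T_1$ and $T_2$, run with an ideal gas of arbitrary heat capacity $C_V(T)$. Its two isochores span the same entropy $a$, one ending at $T_1$ and the other at $T_2$. Varying the compression ratio varies $a$. This is the problem of Sec.~\ref{sec:opt} with identical bodies and $G=\infty$. Leff's result \cite{Leff} therefore holds at all temperatures if and only if $1/C_V^2$ is of the form $A+BT$. It is an upper or a lower bound if and only if $1/C_V^2$ is convex or concave, respectively. The same applies to the Joule-Brayton cycle with $C_p$ in place of $C_V$.

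\section{Conclusions}

Reversible equilibration gives the Curzon-Ahlborn efficiency precisely when the energies of the two bodies, as functions of their entropies, have the same constant Schwarzian derivative. The perfect gas is one member of this family. A finite duration is more selective, for it admits only the bodies whose Schwarzian derivative is zero. Outside these families the three formulas survive as sharp bounds under the conditions (B) and (C), which can be checked from the heat capacities alone. Identical perfect gases, Debye solids and cold metals never exceed the Curzon-Ahlborn efficiency at maximum work, and never deliver less than the Curzon-Ahlborn work with the coefficient (\ref{eq:Gamma}). These results concern two bodies and, in finite time, Newton's law with prescribed conductances. Other heat transfer laws, and the isothermal engine of \cite{Lav}, have not been treated.

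\end{document}
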